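\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A Short Proof of the Bray--Finster Curvature Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}
\maketitle

\begin{abstract}
Bray and Finster showed that, on an asymptotically flat 3-manifold of
non-negative scalar curvature, the mass controls a weighted $L^2$ norm of the
Riemann tensor away from a set of small volume. We reduce their estimate to
two applications of the product rule, using only the antisymmetric part of the
Hessian of the Witten spinor. This removes the Bochner formula for the gradient
of the spinor, the commutation of third derivatives, and the need for pointwise
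decay of derivatives of the spinor. The constants are explicit, and the weight
function may change sign.
\end{abstract}

\section{Introduction}
In General Relativity, an isolated system at a moment of time symmetry is
described by a Riemannian 3-manifold $(M,g)$. We take $M$ to be smooth,
complete, connected and oriented (orientability is removed in
Section~\ref{sec5}), and impose two conditions:
\begin{description}
\item[(I)] Asymptotic flatness. The complement of a compact subset of $M$ is
diffeomorphic to the exterior of a ball in $\R^3$, and in this chart, with
$r=|x|$,
\[ g_{ij}-\delta_{ij}=O(r^{-1}),\qquad \partial g_{ij}=O(r^{-2}),\qquad
\partial^2 g_{ij}=O(r^{-3}). \]
\item[(II)] The scalar curvature $s$ is non-negative.
\end{description}
The total mass is the limit of fluxes through the coordinate spheres $S_\rho$,
\[ m=\frac{1}{16\pi}\lim_{\rho\to\infty}\int_{S_\rho}
(\partial_j g_{ij}-\partial_i g_{jj})\,d\Omega^i . \]
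By (I), these fluxes are bounded and
$s=\partial_i(\partial_j g_{ij}-\partial_i g_{jj})+O(r^{-4})$. So (II) implies
that $s$ is integrable and that the limit exists. According to the Positive
Mass Theorem \cite{SY,W}, $m$ is non-negative and vanishes only for Euclidean
space.

Bray and Finster \cite[Theorem 1.1]{BF} made the flatness in the case of
equality quantitative. Our purpose is to give a simpler proof of their theorem.
We write $R$ for the Riemann tensor, so that $|R|^2=R_{ijab}R^{ijab}$, and
$\|\cdot\|$ for the $L^2$ norm on $M$. The isoperimetric constant is
$k=\inf A/V^{2/3}$, where $V$ and $A$ are the volume and boundary area of a
bounded smooth region.

\begin{Thm}\label{main}
Let $c_1=2000$, $c_2=81$ and $c_3=16$. Every $(M,g)$ satisfying {\rm (I)} and
{\rm (II)} contains an open set $D$ with
\begin{equation}\label{vol}
\Vol(D)^{1/3}\le 64\pi\,c_3\,\frac{m}{k^2}
\end{equation}
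such that, for all smooth bounded functions $\eta$ with bounded gradient,
\begin{equation}\label{est}
\int_{M\setminus D}|\eta|\,|R|^2\,d\mu\;\le\;
m\,c_1\sup_M\big(|\eta|\,|R|+|\Delta\eta|\big)
+\sqrt m\;c_2\,\|\eta\,\nabla R\| .
\end{equation}
\end{Thm}

\noindent
The statement in \cite{BF} has $\eta$ instead of $|\eta|$ on the left, and
therefore follows from this one.

The proof in \cite{BF} bounds $|R||\psi|$ by the full Hessian of the Witten
spinor $\psi$. It then estimates the Hessian by a Bochner formula for
$|\nabla\psi|^2$, which requires commuting third derivatives, differentiating
the Weitzenb\"ock formula, and knowing the decay of $\nabla\psi$ and
$\nabla^2\psi$. Finster and Kath \cite{FK} carried out this argument with
Riemannian spinors in all dimensions. It is also the argument presented in the
survey \cite{FN}, and its result is the input for the curvature estimates in
\cite{F}. We know of no other proof. As written, it needs $\eta\ge0$, because a
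pointwise inequality is multiplied by $\eta$; the theorem in \cite{FK} is
stated for positive $\eta$. The stability theorems of Dong and Song
\cite{DS1,DS2} rest on harmonic functions and give conclusions of a different
kind.

Our observation is that the full Hessian is unnecessary. Its antisymmetric part
$F$ has two descriptions. It is the exterior derivative of $\nabla\psi$, and so
is of size $\sqrt m$ in $H^{-1}$. It is also the curvature applied to $\psi$,
and so can be differentiated by the product rule. Interpolation between
$H^{-1}$ and $H^1$ now gives the $L^2$ estimate. The derivatives of $\eta$ are
handled by the classical identity behind Caccioppoli's inequality. Interpolating
by integration by parts is a standard technique (see \cite[\S12]{H} for
tensors). What is new here is its application to $F$ in
Lemmas~\ref{dual} and~\ref{interp}, which replaces the Hessian estimate. The
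pointwise formula for $|F|$ and the two bounds for $|\psi|$ are ideas of
\cite{BF,FK}, and we reprove them in a few lines.

At the end we apply the $H^{-1}$ bound to limits of metrics whose masses tend
to zero.

\section{Spinors, Witten's Identity}
We collect the standard facts that will be used; see \cite[Chapter II]{LM}. An
oriented 3-manifold is spin. Its spinor bundle has a real inner product
$(\cdot,\cdot)$, the real part of the Hermitian one, and a compatible connection
$\nabla$. Indices refer to a local orthonormal frame $e_1,e_2,e_3$, repeated
indices are summed, and norms of tensors are sums over all indices. Clifford
multiplication is parallel and skew-adjoint, and satisfies
$e_ae_b+e_be_a=-2\delta_{ab}$. For a real two-form $\omega$ we put
\[ \widehat\omega=\tfrac14\,\omega_{ab}\,e_ae_b . \]
Let $R_{ij}$ be the two-form $(R_{ijab})_{a,b}$ (the Ricci tensor is never
used). The Ricci identity for a spinor field $\psi$ reads
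\begin{equation}\label{F}
F_{ij}:=\nabla_i\nabla_j\psi-\nabla_j\nabla_i\psi=\widehat{R_{ij}}\,\psi .
\end{equation}
The Dirac operator $\mathcal D=e_i\nabla_i$ satisfies the Lichnerowicz formula
$\mathcal D^2=\nabla^*\nabla+s/4$.

As in \cite{BF}, the starting point is the result underlying Witten's proof of
the Positive Mass Theorem.

\begin{Thm}[Witten \cite{W}, Parker--Taubes \cite{PT}; see also \cite{B}]
\label{witten}
Under {\rm (I)} and {\rm (II)} there is a smooth spinor field $\psi$ with
$\mathcal D\psi=0$ and $|\psi|\to1$ at infinity, such that
\[ \int_M\Big(|\nabla\psi|^2+\frac s4\,|\psi|^2\Big)\,d\mu=4\pi m . \]
\end{Thm}

\noindent
We fix such a $\psi$ and define $F$ by (\ref{F}). Thus $\psi$ is bounded and
\begin{equation}\label{energy}
\|\nabla\psi\|^2\le4\pi m .
\end{equation}

\section{Estimates of the Curvature Two-Form}\label{sec3}
The Dirac equation plays no role in this section. We use only that $\psi$ is
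bounded and satisfies (\ref{energy}). The first lemma compares $F$ with the
Riemann tensor.

\begin{Lemma}\label{alg}
At every point,
\[ \sqrt8\,|F|=|R|\,|\psi|,\qquad
\sqrt8\,|\nabla F|\le|\nabla R|\,|\psi|+|R|\,|\nabla\psi| . \]
\end{Lemma}
\begin{proof}
In dimension three,
$\widehat\omega=\frac12(\omega_{12}\,e_1e_2+\omega_{23}\,e_2e_3
+\omega_{31}\,e_3e_1)$. The three products are skew-adjoint, anticommute, and
have square $-1$. Hence for every spinor $\varphi$,
\begin{equation}\label{quat}
|\widehat\omega\,\varphi|^2=\tfrac18\,|\omega|^2\,|\varphi|^2 .
\end{equation}
Apply this to $F_{ij}=\widehat{R_{ij}}\,\psi$ and to each of the two terms in
$\nabla_lF_{ij}=\widehat{\nabla_lR_{ij}}\,\psi+\widehat{R_{ij}}\,\nabla_l\psi$,
and sum over the indices.
\end{proof}

In particular $F=O(r^{-3})$ by (I), so $F\in L^2$. We now integrate by parts
twice. Each time the vector field will be locally Lipschitz and integrable. Its
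flux through $S_\rho$ then tends to zero along a sequence $\rho\to\infty$, so
no boundary term appears.

\begin{Lemma}\label{dual}
If $G$ is a locally Lipschitz spinor-valued two-form with $G,\nabla G\in L^2$,
then
\[ \int_M(F,G)\,d\mu\le2\,\|\nabla\psi\|\,\|\nabla G\| . \]
\end{Lemma}
\begin{proof}
The vector field $X_i=(\nabla_j\psi,G_{ij})$ is integrable. Since $G$ is
antisymmetric,
\[ \Div X=\tfrac12\,(F,G)+(\nabla_j\psi,\nabla_iG_{ij}) . \]
For each $j$ the sum $\nabla_iG_{ij}$ has only two terms, so
\[ \sum_j\Big|\sum_i\nabla_iG_{ij}\Big|^2
\le\sum_{i\ne j}\big(|\nabla_iG_{ij}|^2+|\nabla_iG_{ji}|^2\big)
\le|\nabla G|^2 . \]
Integrate $\Div X$ and apply the Schwarz inequality.
\end{proof}

\begin{Lemma}\label{interp}
Let $\eta$ be smooth and bounded with bounded gradient, and suppose that
$L=\sup_M|\Delta\eta|$ and $\|\eta\nabla F\|$ are finite. Then
\[ I:=\int_M|\eta|\,|F|^2\,d\mu\;\le\;
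4L\,\|\nabla\psi\|^2+2\,\|\nabla\psi\|\,\|\eta\nabla F\| . \]
\end{Lemma}
\begin{proof}
Since $F\in L^2$, the integral $I$ is finite and the vector field
$\eta|F|^2\nabla\eta$ is integrable. The product rule gives
\[ |\nabla(\eta F)|^2=\eta^2|\nabla F|^2-\eta\,\Delta\eta\,|F|^2
+\Div\big(\eta\,|F|^2\,\nabla\eta\big), \]
and therefore $\|\nabla(\eta F)\|^2\le\|\eta\nabla F\|^2+LI$.

Take $G=|\eta|F$ in Lemma~\ref{dual}. We have $|\nabla G|=|\nabla(\eta F)|$
almost everywhere: this is clear where $\eta\neq0$, and both $\nabla\eta$ and
$\nabla|\eta|$ vanish almost everywhere on $\{\eta=0\}$. Thus
\[ I^2\le4\,\|\nabla\psi\|^2\,\big(LI+\|\eta\nabla F\|^2\big). \]
The claim follows, because $I^2\le aI+b^2$ with $a,b\ge0$ implies $I\le a+b$.
\end{proof}

\begin{Corollary}\label{cor}
Let $\eta$ be as in Theorem~\ref{main}, with $\sup_M|\Delta\eta|$ and
$\|\eta\nabla R\|$ finite. Then
\begin{align*}
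\int_M|\eta|\,|R|^2\,|\psi|^2\,d\mu\;\le\;&
128\,\pi m\,\sup_M|\Delta\eta|+16\sqrt2\,\pi m\,\sup_M|\eta|\,|R|\\
&+8\sqrt{2\pi m}\;\|\eta\nabla R\|\,\sup_M|\psi| .
\end{align*}
\end{Corollary}
\begin{proof}
By Lemma~\ref{alg}, the left side is $8I$, and
\[ \sqrt8\,\|\eta\nabla F\|\le\|\eta\nabla R\|\,\sup_M|\psi|
+\|\nabla\psi\|\,\sup_M|\eta|\,|R|<\infty . \]
Insert this and (\ref{energy}) into Lemma~\ref{interp}.
\end{proof}

\section{Two Bounds for the Length of the Spinor}\label{sec4}
It remains to remove $\psi$ from Corollary~\ref{cor}. The Dirac equation and
the Lichnerowicz formula give
$\frac12\Delta|\psi|^2=|\nabla\psi|^2+\frac s4|\psi|^2\ge0$. As $|\psi|\to1$ at
infinity, the maximum principle shows that
\begin{equation}\label{upper}
|\psi|\le1 .
\end{equation}

For the lower bound we use the Federer--Fleming theorem
(\cite{FF}; see \cite[Chapter IV]{C} for manifolds). It states that
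$k\,\|u\|_{L^{3/2}}\le\|\nabla u\|_{L^1}$ for every compactly supported
Lipschitz function $u$.

\begin{Lemma}\label{lower}
The set $D=\{|\psi|<\frac12\}$ satisfies
$k^2\Vol(D)^{1/3}\le1024\,\pi m$.
\end{Lemma}
\begin{proof}
The function $w=\max(\frac34-|\psi|,0)$ is Lipschitz with compact support, and
$|\nabla w|\le|\nabla\psi|$ almost everywhere. Taking $u=w^4$ gives
$k\,\|w\|_{L^6}^4\le4\,\|w\|_{L^6}^3\,\|\nabla\psi\|$. Since $w>\frac14$ on $D$,
\[ \frac{k^2}{16}\,\Vol(D)^{1/3}\le k^2\,\|w\|_{L^6}^2
\le16\,\|\nabla\psi\|^2\le64\,\pi m . \qedhere \]
\end{proof}

\section{Proof of the Theorem and an Application}\label{sec5}
\begin{proof}[Proof of Theorem~\ref{main}]
Take $D$ from Lemma~\ref{lower}. It does not depend on $\eta$, and it satisfies
(\ref{vol}). If $m=0$, then $\nabla\psi=0$, so $F=0$ and $R$ vanishes outside
$D$. If $m>0$, we may assume that the right side of (\ref{est}) is finite.
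Because $4|\psi|^2\ge1$ outside $D$, Corollary~\ref{cor} and (\ref{upper})
give (\ref{est}) with the constants $(512+64\sqrt2)\,\pi<2000$ and
$32\sqrt{2\pi}<81$.
\end{proof}

Orientability is assumed in \cite{BF}, but it can be dropped at the price of
doubling $c_1,c_2,c_3$. If $M$ is not orientable, its orientation cover has two
ends of mass $m$. By \cite{PT}, which allows several ends, the cover carries a
harmonic spinor with $|\psi|\to1$ in both ends and $\|\nabla\psi\|^2\le8\pi m$.
Corollary~\ref{cor} and (\ref{upper}) hold on the cover with $2m$ in place of
$m$, and lifting multiplies $\|\eta\nabla R\|$ by $\sqrt2$. For $x\in M$, let
$v(x)$ be the larger of the two values of $|\psi|$ above $x$. Then
$\|\nabla v\|^2\le8\pi m$, and the proofs of Lemma~\ref{lower} and
Theorem~\ref{main} apply on $M$ with $v$ in place of $|\psi|$.

Bray and Finster used their estimate to show that a limit of metrics with mass
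tending to zero is flat wherever the convergence is $C^3$. Much stronger
stability results are now available \cite{DS1}. We note only that
Lemma~\ref{dual} gives this application directly, with one derivative less.

\begin{Corollary}
Let $g_n$ be metrics on $M$ satisfying {\rm (I)} and {\rm (II)}, whose masses
tend to zero and whose isoperimetric constants are bounded away from zero. If
$g_n$ converges in $C^2_{\rm loc}$ to a Riemannian metric $g$ on an open set
$U$, then $g$ is flat on $U$.
\end{Corollary}
\begin{proof}
Let $T_{ijab}$ be a smooth compactly supported tensor, antisymmetric in $ij$
and in $ab$, and put $G_{ij}=\widehat{T_{ij}}\,\psi$. Polarizing (\ref{quat})
gives $8(F,G)=\langle R,T\rangle|\psi|^2$, and $\nabla G$ is estimated as in
Lemma~\ref{alg}. So Lemma~\ref{dual}, (\ref{energy}) and (\ref{upper}) yield,
for every metric satisfying (I) and (II),
\begin{equation}\label{weak}
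\int_M\langle R,T\rangle\,|\psi|^2\,d\mu\le
8\sqrt{2\pi m}\;\|\nabla T\|+16\sqrt2\,\pi m\,\sup_M|T| .
\end{equation}
Suppose that the curvature of $g$ is non-zero at $p\in U$, and extend its value
at $p$ to a smooth tensor $T_0$ with the above antisymmetries. On a small ball
$B\Subset U$ around $p$ we then have
$\langle R(g_n),T_0\rangle_{g_n}\ge\delta>0$ for all large $n$. Apply
(\ref{weak}) to $g_n$ and $T=\chi T_0$, where $\chi\in C_c^\infty(B)$ is
non-negative and not identically zero. The right side tends to zero. The left
side is at least $\frac\delta4\int_{B\setminus D_n}\chi\,d\mu_{g_n}$, where
$D_n$ is the set of Lemma~\ref{lower} for $g_n$. Since $\Vol_{g_n}(D_n)\to0$,
this tends to $\frac\delta4\int_B\chi\,d\mu_g>0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} R.\ Bartnik, ``The mass of an asymptotically flat manifold,''
{\em Comm.\ Pure Appl.\ Math.}\ 39 (1986) 661--693.
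\bibitem{BF} H.\ Bray, F.\ Finster, ``Curvature estimates and the Positive Mass
Theorem,'' arXiv:math/9906047, {\em Comm.\ Anal.\ Geom.}\ 10 (2002) 291--306.
\bibitem{C} I.\ Chavel, {\em Eigenvalues in Riemannian Geometry}, Academic
Press (1984).
\bibitem{DS1} C.\ Dong, A.\ Song, ``Stability of Euclidean 3-space for the
positive mass theorem,'' {\em Invent.\ Math.}\ 239 (2025) 287--319.
\bibitem{DS2} C.\ Dong, A.\ Song, ``On 3-manifolds with small mass and
$L^2$-curvature,'' arXiv:2606.07864.
\bibitem{FF} H.\ Federer, W.\ Fleming, ``Normal and integral currents,''
{\em Ann.\ of Math.}\ 72 (1960) 458--520.
\bibitem{F} F.\ Finster, ``A level set analysis of the Witten spinor with
applications to curvature estimates,'' arXiv:math/0701864.
\bibitem{FK} F.\ Finster, I.\ Kath, ``Curvature estimates in asymptotically flat
manifolds of positive scalar curvature,'' arXiv:math/0101084,
{\em Comm.\ Anal.\ Geom.}\ 10 (2002) 1017--1031.
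\bibitem{FN} F.\ Finster, M.\ Nardmann, ``Some curvature problems in
semi-Riemannian geometry,'' arXiv:1010.2311.
\bibitem{H} R.\ Hamilton, ``Three-manifolds with positive Ricci curvature,''
{\em J.\ Differential Geom.}\ 17 (1982) 255--306.
\bibitem{LM} H.\ B.\ Lawson, M.-L.\ Michelsohn, {\em Spin Geometry}, Princeton
University Press (1989).
\bibitem{PT} T.\ Parker, C.\ H.\ Taubes, ``On Witten's proof of the positive
energy theorem,'' {\em Comm.\ Math.\ Phys.}\ 84 (1982) 223--238.
\bibitem{SY} R.\ Schoen, S.-T.\ Yau, ``On the proof of the positive mass
conjecture in general relativity,'' {\em Comm.\ Math.\ Phys.}\ 65 (1979) 45--76.
\bibitem{W} E.\ Witten, ``A new proof of the positive energy theorem,''
{\em Comm.\ Math.\ Phys.}\ 80 (1981) 381--402.
\end{thebibliography}

\end{document}
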